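\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{Exponential sums on ${\bf A}^n$ and vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adolphson and Sperber determined the $p$-adic cohomology of two classes
of exponential sums on ${\bf A}^n$ by proving vanishing theorems for a
spectral sequence. In the first class the leading form of the
polynomial has weighted homogeneous isolated singularities; in the
second its degree is divisible by the characteristic. We give one short
proof of both vanishing theorems, by contracting with vector fields
that annihilate the leading form.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field ${\bf F}_q$ of characteristic $p$, a nontrivial
additive character $\Psi$ of ${\bf F}_q$, and a polynomial
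$f\in{\bf F}_q[x_1,\ldots,x_n]$ of degree $\delta$. The exponential
sums of $f$ and their $L$-function are
\[
S_i(f)=\sum_{x\in({\bf F}_{q^i})^n}
\Psi({\rm Trace}_{{\bf F}_{q^i}/{\bf F}_q}f(x)),\qquad
L(f;t)=\exp\biggl(\sum_{i\geq1}S_i(f)\frac{t^i}{i}\biggr).
\]

Adolphson and Sperber study $L(f;t)$ through the complex
$(\Omega^{\bullet},df\wedge)$ of polynomial differential forms on
${\bf A}^n$. Give degree $l+(n-m)(\delta-1)$ to an $m$-form whose
coefficients are homogeneous of degree $l$, and let ${\mathcal F}_r$ be
spanned by the forms of degree at most $r$. The ${\mathcal F}_r$ are
subcomplexes, so there is a spectral sequence
\[
E_1^{r,s}=H^{r+s}({\mathcal F}_r/{\mathcal F}_{r-1})\Rightarrow
H^{r+s}(\Omega^{\bullet},df\wedge).
\]
Its interest comes from \cite[Theorem 1.13 and Corollary 1.16]{AS2}.
If $E_e^{r,s}=0$ for $r+s\neq n$ and $(1+p/(p-1)^2)(e-1)<\delta$, then
Dwork's $p$-adic complex, for a suitable choice of its parameter, has
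cohomology only in degree $n$, and $L(f;t)^{(-1)^{n+1}}$ is a
polynomial whose degree is the total Milnor number $M_f$ of $f$.

From now on let
\[
f=F+G+(\text{terms of degree}<\delta'),
\]
with $F$ and $G$ homogeneous of degrees $\delta>\delta'\geq1$. The
property to be established is
\begin{equation}\label{vanish}
E^{r,s}_{\delta-\delta'+1}=0\qquad\text{whenever $r+s\neq n$.}
\end{equation}
The spectral sequence commutes with extension of the ground field, so
we work over an algebraic closure $K$ of ${\bf F}_q$. Put
$R=K[x_1,\ldots,x_n]$, let $J\subset R$ be the ideal generated by the
$\partial F/\partial x_i$, and let $Z$ be its zero set in
${\bf P}^{n-1}$. The purpose of this note is to give a short proof of
the two main results of \cite{AS3}, Theorems 1.10 and 1.11 there. (The
terminology for singularities is recalled in section 2.)

\begin{theorem}\label{first}
Assume that the singular points of the hypersurface $F=0$ in
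${\bf P}^{n-1}$, if any, are weighted homogeneous isolated
singularities, with total degrees $\delta_1,\ldots,\delta_s$, and that
$G$ vanishes at none of them. If $p$ does not divide
$\delta\delta'\delta_1\cdots\delta_s$, then \eqref{vanish} holds.
\end{theorem}

For $\delta'=\delta-1$ this hypothesis goes back to Garc\'{\i}a
\cite{G}, who treated the sums by $l$-adic methods and proved purity.
We do not address purity here; for later work on it see \cite{R}.

\begin{theorem}\label{second}
Assume that $Z$ is finite and that $G$ vanishes at no point of $Z$. If
$p$ divides $\delta$ but not $\delta'$, then \eqref{vanish} holds.
\end{theorem}

We derive both from one criterion. By a {\it vector field\/} we mean a
derivation $v=\sum_i v_i\,\partial/\partial x_i$ whose coefficients
$v_i\in R$ are homogeneous of a common degree.

\begin{theorem}\label{criterion}
Assume that $Z$ is finite and that for each $a\in Z$ there is a vector
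field $v$ such that $v(F)=0$ and $v(G)$ does not vanish at $a$. Then
\eqref{vanish} holds.
\end{theorem}

The reason is that contraction with such a $v$ acts on $E_1$, where it
is a homotopy from multiplication by $v(G)$ to zero for the
differential $dG\wedge$.

The only earlier proof of Theorems \ref{first} and \ref{second} that we
know is that of \cite{AS3}. It uses Bertini's theorem to make $n-1$ of
the $\partial F/\partial x_i$ a regular sequence, and reduces the
problem to showing that one coefficient of a differential form lies in
the ideal they generate. That ideal can have zeros outside $Z$, which
are removed by means of auxiliary hypersurfaces. The local relations at
the singular points must also be patched into a global one, and the
case $p\mid\delta$ is argued separately. None of these steps occurs
below. What we keep from \cite{AS3}, with proof, is the construction in
section~2. Lemma \ref{field} is a one-point version of Lemmas 2.5 and
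4.1 and equation (4.6) there, and $v(G)$ corresponds to the polynomial
called $P$ there.

Over ${\bf C}$ there is related work on the syzygies of $J$, which also
starts from a transversal hyperplane. Dimca and Sticlaru \cite{DS}
detect the trivial syzygies by a single coefficient. Andrade, Beorchia,
Dimca, and Mir\'o-Roig \cite{ABDM} characterize the weighted
homogeneous points among isolated singularities as those at which some
$v$ with $v(F)=0$ is nonzero. Lemma \ref{koszul} is well known (compare
\cite{S} and \cite[Corollary 11]{CD}), and \eqref{homotopy} is the
classical homotopy formula for the Koszul complex. Our contribution is
to apply that formula to $dG$ on the cohomology of $dF$.

The three theorems are proved in sections 2--4. Section 5, which is not
needed for them, recovers the formula of \cite{AS3} for $M_f$ and shows
that for finite $Z$ the condition of Theorem \ref{criterion} is also
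necessary.

\section{Hypersurface singularities}

Let $a$ be a singular point of $F=0$. After renumbering the variables,
represent it by a vector $a=(a_1,\ldots,a_{n-1},1)$ and put
$h=F(y_1,\ldots,y_{n-1},1)$. Let $({\mathcal O},{\bf m})$ be the local
ring of ${\bf A}^{n-1}$ at $(a_1,\ldots,a_{n-1})$, so that
$h\in{\bf m}^2$, and let $\hat{\mathcal O}$ be its completion. The
singularity is {\it isolated\/} if it is an isolated zero of the ideal
$J_h=(\partial h/\partial y_1,\ldots,\partial h/\partial y_{n-1})$. It
is {\it weighted homogeneous of total degree\/} $\delta_a$ if there is
an isomorphism of $K$-algebras
\[
K[[z_1,\ldots,z_{n-1}]]/(g)\simeq\hat{\mathcal O}/(h),
\]
where $g$ is a polynomial with
$g(\lambda^{\alpha_1}z_1,\ldots,\lambda^{\alpha_{n-1}}z_{n-1})
=\lambda^{\delta_a}g(z)$ for some positive integers $\alpha_j$ with
greatest common divisor $1$.

Write $\varepsilon=\sum_i x_i\,\partial/\partial x_i$ for the Euler
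vector field.

\begin{lemma}\label{field}
If $a$ is weighted homogeneous of total degree prime to $p$, there is a
vector field $v$ with $v(F)=0$ and $(v_1(a),\ldots,v_n(a))=a$.
\end{lemma}

\begin{proof}
Lift the images of the $z_j$ to elements of $\hat{\mathcal O}$, again
denoted $z_j$. Since $h\in{\bf m}^2$, they generate the maximal ideal.
Thus $\hat{\mathcal O}=K[[z_1,\ldots,z_{n-1}]]$ and $h=ug(z)$ for a
unit $u$. The derivation
$\theta=\sum_j\alpha_jz_j\,\partial/\partial z_j$ takes its values in
${\bf m}\hat{\mathcal O}$ and satisfies $\theta(g)=\delta_ag$, so
\[
\bigl(\delta_a+u^{-1}\theta(u)\bigr)h=\theta(h)
=\sum_{j<n}\theta(y_j)\frac{\partial h}{\partial y_j}
\in{\bf m}J_h\hat{\mathcal O}.
\]
The factor in front of $h$ is a unit. As
$I\hat{\mathcal O}\cap{\mathcal O}=I$ for every ideal $I$ of
${\mathcal O}$ \cite[Theorems 7.5 and 8.14]{M}, we get
$h\in{\bf m}J_h$. Clearing denominators and homogenizing gives
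\[
QF=\sum_{j<n}P_j\frac{\partial F}{\partial x_j},\qquad
Q(a)=1,\quad P_j(a)=0,
\]
with $Q$ and the $P_j$ homogeneous and $\deg P_j=\deg Q+1$. Since
$\varepsilon(F)=\delta F$, we may take
$v=Q\varepsilon-\delta\sum_{j<n}P_j\,\partial/\partial x_j$.
\end{proof}

\begin{proof}[Deduction of Theorems \ref{first} and \ref{second} from
Theorem \ref{criterion}]
In Theorem \ref{first}, $\delta$ is prime to $p$, so $F\in J$ and $Z$
is the finite set of singular points of $F=0$. For $a\in Z$ take $v$
from Lemma \ref{field}. In Theorem \ref{second}, take $v=\varepsilon$
for every $a\in Z$. In both cases $v(F)=0$ and
\[
v(G)(a)=\sum_i a_i\frac{\partial G}{\partial x_i}(a)
=\delta'G(a)\neq0. \qedhere
\]
\end{proof}

\section{Some reduction steps}

Put $k=\delta-\delta'$. Let $H^m$ be the graded $R$-module
$H^m(\Omega^{\bullet},dF\wedge)$, whose component $H^m_r$ of degree $r$
is $E_1^{r,m-r}$. Since $dG\wedge$ anticommutes with $dF\wedge$, it
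induces maps
\[
\phi:H^m\rightarrow H^{m+1},
\]
which lower degrees by $k$. A class in $H^m_r$ is represented by a form
$\omega$ of degree $r$ with $dF\wedge\omega=0$, and then
\[
df\wedge\omega\in{\mathcal F}_{r-k},\qquad
df\wedge\omega\equiv dG\wedge\omega\pmod{{\mathcal F}_{r-k-1}}.
\]
So the differentials $d_t$ of the spectral sequence vanish for
$1\leq t<k$, and $d_k=\phi$. Hence
\begin{equation}\label{page}
\text{$E_{k+1}$ is the cohomology of the complex $(H^{\bullet},\phi)$.}
\end{equation}

We use the basic exactness property of the Koszul complex
\cite[Theorems 17.4 and 18.7, Proposition 18.9]{E}: {\it if $A$ is a
polynomial ring over a field and the entries of $w\in A^n$ generate a
proper ideal of height at least $c$, then the complex
$(\bigwedge^{\bullet}A^n,w\wedge)$ is exact in degrees less than $c$.}

\begin{lemma}\label{koszul}
Suppose $Z$ is finite, and let $\ell$ be a nonzero linear form that
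vanishes at no point of $Z$. Then $H^m=0$ for $m<n-1$, and
multiplication by $\ell$ is injective on $H^{n-1}$.
\end{lemma}

\begin{proof}
The zero set of $J$ in ${\bf A}^n$ has dimension at most $1$ and meets
the hyperplane $\ell=0$ exactly in the origin. So the
$\partial F/\partial x_i$ generate a proper ideal of height at least
$n-1$ both in $R$ and in the polynomial ring $R/(\ell)$. Therefore
$\Omega^{\bullet}$ and $\Omega^{\bullet}/\ell\Omega^{\bullet}$, with
differential $dF\wedge$, are exact in degrees less than $n-1$. This
gives the first assertion, and the second follows from the exact
sequence
\[
0=H^{n-2}(\Omega^{\bullet}/\ell\Omega^{\bullet})\rightarrow
H^{n-1}\xrightarrow{\ \ell\ }H^{n-1}. \qedhere
\]
\end{proof}

Such an $\ell$ exists because $K$ is infinite. By \eqref{page} and the
lemma, when $Z$ is finite, \eqref{vanish} is equivalent to the
injectivity of $\phi:H^{n-1}\rightarrow H^n$.

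\section{Proof of Theorem \ref{criterion}}

For a vector field $v$, let $\iota_v:\Omega^m\rightarrow\Omega^{m-1}$
be contraction with $v$, the $R$-linear antiderivation with
$\iota_v(dx_i)=v_i$. For every $u\in R$ and every form $\omega$,
\begin{equation}\label{homotopy}
v(u)\,\omega=\iota_v(du\wedge\omega)+du\wedge\iota_v\omega.
\end{equation}

Let $\gamma\in H^{n-1}$ satisfy $\phi(\gamma)=0$. Taking $u=F$ and
$v=\partial/\partial x_i$ in \eqref{homotopy} shows that each
$\partial F/\partial x_i$ annihilates $\gamma$.

Now let $v$ be any vector field with $v(F)=0$. By \eqref{homotopy} with
$u=F$, the map $\iota_v$ anticommutes with $dF\wedge$, so it induces
maps $H^m\rightarrow H^{m-1}$. By \eqref{homotopy} with $u=G$,
\[
v(G)\,\gamma=\iota_v\phi(\gamma)+\phi(\iota_v\gamma)=0,
\]
because $\phi(\gamma)=0$ and $\iota_v\gamma\in H^{n-2}=0$.

Thus the annihilator of $\gamma$ contains the homogeneous polynomials
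$\partial F/\partial x_i$ and all these $v(G)$. By hypothesis they have
no common zero in ${\bf P}^{n-1}$. The Nullstellensatz then gives
$\ell^N\gamma=0$ for some $N$, and $\gamma=0$ by Lemma \ref{koszul}.
This proves Theorem \ref{criterion}, and with it Theorems \ref{first}
and \ref{second}. \qed

\section{Formula for $M_f$}

For completeness we include the dimension count of
\cite[section 6]{AS3}, in the present generality. For finite $Z$, let
$\tau$ be the length of the subscheme of ${\bf P}^{n-1}$ defined
by~$J$.

\begin{proposition}\label{count}
If $Z$ is finite and \eqref{vanish} holds, then
\[
M_f=(\delta-1)^n-(\delta-\delta')\tau.
\]
\end{proposition}

\begin{proof}
By \eqref{vanish} we have $E_{k+1}=E_{\infty}$, so
$M_f=\dim H^n(\Omega^{\bullet},df\wedge)$ is the dimension of the
cokernel of the injection $\phi:H^{n-1}\rightarrow H^n$. For
$r\in{\bf Z}$ put $b_r=\dim H^n_r$ and $c_r=\dim H^{n-1}_r$. Taking
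Euler characteristics in each degree gives
\[
\sum_r(b_r-c_r)t^r=(1+t+\cdots+t^{\delta-2})^n.
\]
Since $H^n\simeq R/J$, we have $b_r=\tau$ for large $r$, and hence also
$c_r=\tau$ for large $r$. So for all large $N$,
\[
\sum_{r\leq N}(b_r-c_{r+k})
=\sum_{r\leq N}(b_r-c_r)-(c_{N+1}+\cdots+c_{N+k})
=(\delta-1)^n-k\tau. \qedhere
\]
\end{proof}

Define $h$, ${\mathcal O}$, and $J_h$ at a point $a\in Z$ as in
section 2. By Euler's relation, $a$ contributes
$\dim{\mathcal O}/(J_h,\delta h)$ to $\tau$. Under the hypothesis of
Theorem \ref{first} we saw that $h\in J_h$, and under that of Theorem
\ref{second} we have $\delta h=0$. In both cases $\tau$ is therefore
the sum of the Milnor numbers $\dim{\mathcal O}/J_h$, and we recover
\cite[Proposition 6.5]{AS3}.

{\it Remark}. For finite $Z$ the converse of Theorem \ref{criterion}
holds. Put $dx=dx_1\wedge\cdots\wedge dx_n$. Every homogeneous
$(n-1)$-form is $\iota_v\,dx$ for some vector field $v$, and
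$du\wedge\iota_v\,dx=v(u)\,dx$. So the cokernel of
$\phi:H^{n-1}\rightarrow H^n$ is the quotient of $R/J$ by the ideal
generated by the $v(G)$ with $v(F)=0$. If \eqref{vanish} holds, this
quotient is finite-dimensional by the proof of Proposition \ref{count},
so these $v(G)$ have no common zero on $Z$.

The criterion also applies outside Theorems \ref{first} and
\ref{second}. For $f=x_1^px_2+x_1x_2^{p-1}$ it is satisfied by
$v=\partial/\partial x_1$, although $p$ divides $\delta'$ and $G$
vanishes on $Z=\{(0:1)\}$.

\end{document}
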